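\documentclass[11pt,reqno]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\mathrm{SL}_2(\R)}

\title{Ideal fluids compute $P/poly$ in the standard geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stationary Euler flows are known to simulate polynomial-time Turing machines with polynomial advice when the Riemannian metric is built together with the flow. We show that the metric can be fixed in advance. These machines are simulated in polynomial time by Beltrami fields on the flat torus, in a toroidal domain of the round sphere, and inside a ball of Euclidean space. The computation runs along a finite network of saddle points and imposes only finitely many conditions on the field. We also prove a matching upper bound: on the torus and on the sphere, the fields of a single eigenspace of curl decide in polynomial time exactly the languages of $P/poly$. With arbitrary smooth metrics there is no upper bound at all.
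\end{abstract}

\maketitle

\section{Introduction}

A dynamical system can be read as a computer: the initial condition carries the input, and the regions visited by the trajectory give the answer. Moore \cite{Mo} made this precise by representing Turing machines as piecewise affine maps of the plane, and he asked whether fluids can compute. Cardona, Miranda, Peralta-Salas and Presas \cite{CMPP} answered by constructing a Turing complete stationary Euler flow in dimension three.

A system with real parameters can do more than a Turing machine, since the digits of a parameter can serve as advice. In polynomial time this leads to the class $P/poly$, as Siegelmann showed for neural networks \cite{Sig,Sig2}. Cardona \cite{Ca} proved that every polynomial-time machine with polynomial advice is simulated in polynomial time by a stationary Euler flow on a toroidal domain, for \emph{some} Riemannian metric. The metric is an output of the construction, as it is in \cite{CMPP} and in the later viscous examples of \cite{DGMP}.

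Much less is known for a prescribed metric. Cardona, Miranda and Peralta-Salas \cite{CMP} found a Turing complete Beltrami field in Euclidean space, but its computations fill an unbounded set and are exponentially slow. On the flat torus they simulate machines with a tape of bounded size. The field depends on that size, and its $H^1$ norm grows at least like a triple exponential of it. Other results on the flat torus drive the fluid with a designed external force \cite{OA}, or prescribe the topology of weak solutions of H\"older regularity \cite{EPP}. Two problems are left open in \cite{Ca}: whether polynomial-time simulation is possible with the Euclidean metric, and how to bound from above the computational power of stationary flows. We address both.

The velocity $u$ and the pressure $p$ of an ideal fluid in equilibrium satisfy
\[
\nabla_u u=-\nabla p,\qquad \dive u=0.
\]
A \emph{Beltrami field} is a solution of $\curl u=\lambda u$ with a constant $\lambda\neq0$. It solves these equations with $p=-|u|^2/2$.

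\begin{theorem}\label{thm:main}
Every polynomial-time Turing machine with polynomial advice is simulated in polynomial time by a Beltrami field on each of the following spaces:
\begin{enumerate}
\item the flat torus $\T^3=(\R/2\pi\mathbb Z)^3$;
\item the round sphere $\Sp^3$, with all computations inside an invariant toroidal domain;
\item Euclidean space $\R^3$, with all computations inside the unit ball.
\end{enumerate}
In the first two cases the eigenvalue can be any large enough odd integer.
\end{theorem}

One field handles the inputs of all lengths. The simulation is step by step (Definition \ref{def:simu}). The input is an explicit rational point of a fixed coordinate chart, and configurations are read in affine coordinates on flat disks. In contrast with \cite{Ca}, the initial point includes a precision parameter, polynomial in the length of the input, and the steps are not equally spaced in time.

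On $\T^3$ a Beltrami field is a trigonometric polynomial, so we cannot prescribe a whole return map as in \cite{Ca,CMPP}. We use instead a finite network of saddle points joined by trajectories. A particle close to the network is sent left or right at each saddle, and its small displacement undergoes a power map. We combine these operations so that Moore's map appears after rescaling, up to an exponentially small error. Only the eigenvalues at the saddles, the connections, and the linearized flow along the connections matter. These are finitely many conditions, and we show that they can be met exactly by Beltrami fields.

Networks of saddles have been used before to realize finite graphs \cite{AP}. The flexibility of rescaled return maps of Beltrami fields is the theme of \cite{BFP}. To pass from local to global solutions we rely on the approximation theorems of Enciso, Peralta-Salas and Torres de Lizaur \cite{EP12,EP15,EPT}. Huang \cite{Hu} combines those theorems with a finite-dimensional correction, as we do, to prescribe the linearized flow along one particle path.

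In the second part of the paper we determine the computational power of these flows. The notion of deciding a language is given in Definition \ref{def:decide}.

\begin{theorem}\label{thm:exact}
There is $\lambda_0$ with the following property. Let $M$ be $\T^3$ or $\Sp^3$, and let $\lambda\geq\lambda_0$ be odd. For a language $\mathcal L\subset\{0,1\}^*$ the following are equivalent:
\begin{enumerate}
\item $\mathcal L\in P/poly$;
\item $\mathcal L$ is decided in polynomial time by a field on $M$ with $\curl u=\lambda u$;
\item $\mathcal L$ is decided in polynomial time by a real-analytic vector field on $M$.
\end{enumerate}
\end{theorem}

Thus one finite-dimensional space of fluid flows computes exactly $P/poly$. For the class of flows considered in \cite{Ca}, where any smooth metric is allowed, the upper bound is false: every language can be decided in polynomial time (Proposition \ref{prop:smooth}).

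\medskip
\textbf{Organization of the paper.} Section \ref{sec:symb} contains the background on Turing machines. In Section \ref{sec:circ} we simulate them with networks of saddles. In Section \ref{sec:fluid} we realize these networks by Beltrami fields, prove Theorem \ref{thm:main}, and discuss its variants and limits. Section \ref{sec:upper} treats upper bounds.

\section{Symbolic dynamics}\label{sec:symb}

\subsection{Turing machines with polynomial advice}
A machine has a finite set $Q$ of states, with an initial state $q_0$ and one or more halting states. Its alphabet is $\Sigma=\{0,\dots,|\Sigma|-1\}$, where $|\Sigma|\ge2$ and $0$ is the blank. A configuration is a pair $(q,t)\in Q\times\Sigma^{\mathbb Z}$, and $t$ may have infinitely many non-blank symbols. A rule $(q,i)\to(q',i',m)$, with $m\in\{-1,0,1\}$, applies in state $q$ when $t_0=i$. It overwrites $t_0$ with $i'$, replaces $(t_l)$ by $(t_{l+m})$, and changes the state to $q'$. There is at most one rule for each pair $(q,i)$, and none for halting states. A run \emph{uses space} $s$ if the partial sums of its shifts stay in $[-s,s]$.

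Inputs are finite words $w$ without blanks, written from position zero on. In a polynomial-time machine with polynomial advice $(T,a)$, the strings $a_n$ have length polynomial in $n$, and $T$ started on $wa_{|w|}$ halts in time polynomial in $|w|$. The languages decided in this way form the class $P/poly$. They are also the languages with Boolean circuits of polynomial size.

A machine is \emph{reversible} if no rule leads to $q_0$, and any two rules leading to the same state have the same shift and write different symbols (see \cite{Mor}). If $\alpha$ is a left-infinite word, $\alpha.w$ denotes the tape with $\alpha$ in the negative positions and the input $w$ in the others. The next lemma combines ideas of Bennett \cite{Ben} and Siegelmann \cite{Sig2}, and is used in a similar form in \cite{Ca}.

\begin{lemma}\label{lem:rev}
\begin{enumerate}
\item For every machine $T$ there is a reversible machine $R$, with the same halting states, that keeps the tape of $T$ on one track. If its other tracks are initially blank, $R$ reproduces the first $k$ configurations of $T$ within $O(k^2)$ steps.
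\item For every polynomial-time machine with polynomial advice $(T,a)$ there are a reversible machine $R$ and a left-infinite word $\alpha$ such that $R$, started on $\alpha.w$, reproduces on one track the run of $(T,a)$ on $w$ and halts in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $T$ never returns to $q_0$. Add a track for a mark and a track for the history. First $R$ writes an end symbol on the history track, two cells to the right of the head, and comes back. To simulate a rule $r$ with target $q'$, it applies $r$, marks the current cell, and walks right to the end symbol, remembering $r$. It replaces that symbol by the name of $r$, and from then on remembers only $q'$. It writes a new end symbol in the next cell, walks left to the mark, erases it, and enters $q'$.

The rule that starts a walk writes a mark or an end symbol, and the rules that continue it do not. The rules that forget $r$ write its name. Hence $R$ is reversible. The $j$-th step of $T$ takes $O(j)$ steps.

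(2) Let $\alpha$ list $a_0,a_1,\dots$, with separators, on a track of its own. A machine can find $a_{|w|}$ and copy it after $w$ in polynomial time, and then run $T$. Apply (1) to that machine.
\end{proof}

\subsection{Tapes as points of the plane}
Following Moore \cite{Mo}, put $b=2|\Sigma|$ and assign to a tape the point
\[
\omega(t)=(\xi(t),\zeta(t))=\Big(\sum_{l\geq0}2t_l\,b^{-l-1},\ \sum_{l\geq1}2t_{-l}\,b^{-l}\Big).
\]
Since $\xi\in[2t_0/b,(2t_0+1)/b]$, the symbol $t_0$ is determined by the signs of the functions
\begin{equation}\label{eq:tests}
\xi-(2i+\tfrac32)/b,\qquad 0\le i\le|\Sigma|-2,
\end{equation}
each of which is at least $1/(2b)$ in modulus. In the same way $\zeta$ determines $t_{-1}$. Overwriting $t_0$ is a translation of $\xi$. When $t_0=i$, the shift with $m=1$ is the area-preserving map
\begin{equation}\label{eq:shift}
(\xi,\zeta)\longmapsto\big(b\xi-2i,\ (\zeta+2i)/b\big).
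\end{equation}

\section{Simulation with heteroclinic circuits}\label{sec:circ}

\subsection{Simulation with finite precision}
Fix $d=1000$. For a positive integer $N$, the precision, we write
\[
\eps=2^{-N},\qquad \eta=\eps^d,\qquad Z_N(\xi,\zeta)=\eta\,(\eps\xi,\,1+\eps\zeta).
\]
Implied constants never depend on $N$. The unit ball of $\R^3$ is denoted by $B$, and the initial point for the input $w$ is the rational point
\[
p_N(w)=(\eta\eps\,\xi(w),\ \eta,\ 0)\in B.
\]

\begin{defi}\label{def:simu}
A vector field $u$ on $B$ \emph{simulates} the reversible machine $R$ with advice tape $\alpha$ if there are a constant $C$ and disjoint flat disks $D_q$, $q\in Q$, transverse to $u$ and equipped with affine coordinates, such that the following holds.

Let $(q_0,t^0),\dots,(q_k,t^k)$ be a run of $R$ with $t^0=\alpha.w$ that uses space $s$, and let
\[
N\geq C\big(s+\log(k+2)\big).
\]
Then every trajectory starting within $\eta\eps^2$ of $p_N(w)$ meets $\bigcup D_q$ at least $k+1$ times before time $CN^2(k+1)$, without leaving $B$ in between. For $0\le j\le k$, intersection number $j$ lies in $D_{q_j}$ and has coordinates $Z_N(\omega_j)$, where $|\omega_j-\omega(t^j)|\leq2^{-N/2}$.

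We say that $u$ \emph{simulates $(T,a)$ in polynomial time} if it simulates the pair $(R,\alpha)$ of Lemma \ref{lem:rev}(2).
\end{defi}

The point $\omega_j$ determines the symbols of $t^j$ in a window of size proportional to $N$. For a polynomial-time machine, $N$ can therefore be a fixed polynomial in $|w|$, and the whole run is displayed in polynomial time. For a field with eigenvalue $\lambda$ on $\T^3$ or $\Sp^3$, we apply the definition in the coordinates $x\mapsto\exp(x/\lambda)$ around a fixed base point.

\subsection{Circuits}
Put $\gamma=1/(2d)$ and $\rho=1+\gamma$. Fix an irrational $\beta_0\in(1-\gamma,1)$, and let $\beta_1=\beta_0/\rho$. The numbers $\beta_0^{\pm1},\beta_1^{\pm1}$ are within $2/d$ of $1$. For $\sigma>0$ define
\[
P_\sigma(X,Y)=\big(X^\sigma,\ YX^{1-\sigma}/\sigma\big),\qquad X>0.
\]
These maps preserve area, and $P_\sigma\circ P_{\sigma'}=P_{\sigma\sigma'}$.

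A \emph{circuit} consists of finitely many nodes and wires, which act on vectors $Z=(X,Y)$. Each node has an exponent $\beta\in\{\beta_0,\beta_1\}$ and is of one of two kinds.
\begin{itemize}
\item[-] A \emph{splitter} has one entrance and two exits, called $+$ and $-$. A vector with $\pm X>0$ leaves through the exit $\pm$ as $P_\beta(\pm Z)$.
\item[-] A \emph{merger} has two entrances, called $+$ and $-$, and one exit. A vector with $X>0$ that arrives at the entrance $\pm$ leaves as $\pm P_{1/\beta}(Z)$.
\end{itemize}
There is one further exit, the \emph{source}, which belongs to no node. Entrances and exits are called \emph{ports}. A \emph{wire} goes from an exit to an entrance and multiplies the vector by a matrix in $\SL$, its \emph{label}. Each port is used by at most one wire. We call all these maps the \emph{ideal} maps of the circuit.

\begin{defi}\label{def:real}
A smooth vector field $u$ on $B$ \emph{realizes} a circuit if the following holds.
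\begin{enumerate}
\item Each node has a $C^5$ chart, defined near the tripod formed by the segments $[-1,1]\times\{(0,0)\}$ and $\{0\}\times[0,1]\times\{0\}$, in which
\begin{equation}\label{eq:nf}
u=\kappa\,\big(x,\,-\beta y,\,(\beta-1)z\big)+E,\qquad |E|\leq C(|z|+|xy|)^2.
\end{equation}
Here $\kappa>0$ for a splitter and $\kappa<0$ for a merger.
\item The ports $\pm$ of a node are the sections $\{x=\pm1\}$, with coordinates $(X,Y)=(y,\pm cz)$. Its third port is $\{y=1\}$, with coordinates $(X,Y)=(x,c\beta z)$. The constant $c\ne0$ may depend on the node. The source is the section $\{x_3=0\}$ at the origin, with coordinates $(x_1,x_2)$.
\item Each wire is a piece of trajectory from the center of its exit to the center of its entrance. The derivative there of the transition map between the two ports is the label.
\end{enumerate}
The tripods and the wires must be disjoint, except where a wire is attached to a port. Their union is the \emph{skeleton}.
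\end{defi}

This property depends only on the germ of $u$ along the skeleton. Along a wire, the flow takes bounded time and agrees with the ideal map up to $O(|Z|^2)$. The next lemma is the corresponding statement for a node.

\begin{lemma}\label{lem:pass}
Suppose that a trajectory enters a node with $|Z|\leq\eta^{0.99}$ and $|X|\geq\eta^{1.01}$, and with $X>0$ if the node is a merger. For large $N$ it leaves through the ideal exit after time $O(N)$, and its coordinates there are the ideal ones up to $O(\eta^{3/2})$. Its distance to the tripod tends uniformly to zero as $N\to\infty$.
\end{lemma}

\begin{proof}
Rescale time. For a merger, also exchange $x$ and $y$, and change the sign of the new $y$ if needed. In both cases the equations become
\[
\dot x=x+E_1,\qquad \dot y=-\sigma y+E_2,\qquad \dot z=(\sigma-1)z+E_3,
\]
with $\sigma=\beta$ or $1/\beta$, and the initial point is $(X,1,z_0)$ with $z_0=O(\eta^{0.99})$. The linear flow reaches $|x|=1$ at time $\tau=\log(1/|X|)$, at the point $(\operatorname{sgn}X,|X|^\sigma,z_0|X|^{1-\sigma})$. In port coordinates this is the ideal map. On $[0,\tau+1]$ the linear solution satisfies $|z|+|xy|=O(\eta^{0.97})$.

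As long as the true solution has $t\le\tau+1$, $|x|\le1$ and $|z|+|xy|\leq\eta^{0.96}$, we have $E=O(\eta^{1.92})$. Variation of constants then gives
\[
x=Xe^t\big(1+O(\eta^{0.9})\big),\quad y=e^{-\sigma t}+O(\eta^{1.9}),\quad z=z_0e^{(\sigma-1)t}+O(\eta^{1.9}).
\]
These formulas imply $|z|+|xy|=O(\eta^{0.97})$, so by continuity they hold until $|x|=1$. This happens at time $\tau+O(\eta^{0.9})$. At that time $y$ and $z$ differ from the ideal values by $O(\eta^{1.8})$.
\end{proof}

\subsection{Affine maps and tests}
A \emph{block} is a piece of circuit with some loose wires, its inputs and outputs. When two loose wires are glued, their labels are multiplied. We say that a vector $Z_N(\omega)$ \emph{carries the datum} $\omega$. The next lemma describes the true flow of any field that realizes a circuit containing the block.

\begin{lemma}\label{lem:blocks}
There are blocks that perform the following operations in time $O(N^2)$, for data $\omega$ in any fixed bounded set and $N$ large.
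\begin{enumerate}
\item Given an affine map $A$ of determinant one, send $\omega$ to $A\omega+O(\eps)$.
\item Given a non-constant affine function $f$, send $\omega$ to $\omega+O(\eps)$, through one of two outputs according to the sign of $f(\omega)$. We call this a \emph{switch}.
\item Given such an $f$, send $\omega$ to $\omega+O(\eps)$ through a single output, where $\omega$ arrives through one of two inputs according to the sign of $f(\omega)$. We call this a \emph{join}.
\end{enumerate}
In (2) and (3) we assume that $|f(\omega)|$ is bounded below by a fixed positive constant.
\end{lemma}

\begin{proof}
\emph{Elementary blocks.} Connect the exit $+$ of a splitter of exponent $\beta_0$ to the entrance $+$ of a merger of exponent $\beta_1$, with the identity as label. The ideal map is $P_\rho$. Exchanging the exponents gives $P_{1/\rho}$. Conjugating by a quarter turn gives
\[
Q_\sigma(X,Y)=\big(XY^{1-\sigma}/\sigma,\ Y^\sigma\big),\qquad Y>0,\quad\sigma=\rho^{\pm1}.
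\]

Let $\ell$ be a nonzero linear form, and let $W\in\SL$ have first row $\ell$. Apply $W$, then a splitter. Connect its exit $\pm$ to the entrance $\pm$ of a merger of the same exponent, using one merger for each sign, and then apply $W^{-1}$. Ideally, $Z$ comes out unchanged through the output given by the sign of $\ell(Z)$. This is the \emph{$\ell$-switch}. The \emph{$\ell$-join} is built in the same way from two splitters, one for each sign, and a common merger.

\emph{Errors.} In every use of an elementary block below, the vector entering its first node satisfies $|Z|=O(\eta\eps^{-2})$ and $|X|\geq\eta\eps^2$. A node changes the size of each coordinate by a factor between $\eps^3$ and $\eps^{-3}$. Hence at every node we are in the region $|Z|\le\eta\eps^{-9}$, $|X|\ge\eta\eps^9$. There Lemma \ref{lem:pass} applies, and the ideal maps have derivative $O(\eps^{-21})$. A passage through at most twelve nodes therefore differs from the ideal one by
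\begin{equation}\label{eq:err}
O(\eta^{3/2}\eps^{-252})=O(\eta\eps^4).
\end{equation}

\emph{Lower shears and translations.} The label $(X,Y)\mapsto(X,Y+cX)$ acts on data as $S_c(\xi,\zeta)=(\xi,\zeta+c\xi)$. Next apply $Q_\rho$, the label $(X,Y)\mapsto(X+cY/\rho,Y)$, and $Q_{1/\rho}$. The ideal result is $(X+cY^{1+1/d},Y)$. Since $\eta^{1/d}=\eps$, this sends the datum $(\xi,\zeta)$ to $(\xi+c,\zeta)+O(\eps)$.

\emph{One more linear map.} On the positive quadrant, let
\[
G=\diag(\rho^{-\rho},\rho^{\rho})\circ P_\rho\circ Q_{1/\rho},\qquad\text{so that}\qquad G(X,Y)=\big(X(XY)^{\gamma},\ Y(XY)^{-\gamma}\big).
\]
Both $G$ and $G^{-1}$ are blocks with four nodes, and they commute with $D=\diag(2,1/2)$. Consider the following loop.
\begin{itemize}
\item[-] Apply $(X,Y)\mapsto(X+Y,Y)$ and enter the negative input of the $(X-2Y)$-join.
\item[-] After the join, apply $G$ and then the $(2X-Y)$-switch.
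\item[-] From the negative output of the switch, apply $G^{-1}$ and $D$, and return to the positive input of the join.
\item[-] From the positive output, apply $(X,Y)\mapsto(X-Y,Y)$ and leave the block.
\end{itemize}
The datum $(\xi,\zeta)$ reaches the join as $Z^0=\eta\,(1+\eps(\xi+\zeta),\,1+\eps\zeta)$. For this vector
\[
(XY)^\gamma=\eps\big(1+\gamma\eps(\xi+2\zeta)+O(\eps^2)\big).
\]
Ideally each turn applies $D$. Up to a factor $1+O(\eps)$ in each coordinate,
\[
D^jZ^0=\eta\,(2^j,2^{-j}),\qquad GD^jZ^0=\eta\,(2^{j-N},2^{N-j}).
\]
So the form $X-2Y$ is negative at the join for $j=0$ and positive for $1\le j\le N$. The form $2X-Y$ is negative at the switch for $j<N$ and positive for $j=N$. Both are at least $\eta/2$ in modulus. Between $Q_{1/\rho}$ and $P_\rho$, too, the coordinates lie between $\eta\eps$ and $\eta/\eps$ up to constants. Thus \eqref{eq:err} applies to each turn, which has twelve nodes.

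Each turn adds a relative error $O(\eps^3)$ to each coordinate, and $D$ does not amplify relative errors. The true trajectory therefore makes exactly $N$ turns, in time $O(N^2)$. It leaves the switch at $GD^NZ^0+O(\eta\eps^2)$. The final datum is $V(\xi,\zeta)+O(\eps)$, where
\[
V=\begin{pmatrix}1+2\gamma&4\gamma\\-\gamma&1-2\gamma\end{pmatrix}.
\]

\emph{Conclusion.} The upper right entry of $V$ is not zero, so some product $J=S_{c'}VS_c$ is antidiagonal. Then $J^{-1}=J^3$, and the maps $JS_cJ^{-1}$ are all the upper shears. Every element of $\SL$ is a product of shears, and with the translations above we obtain (1). The $X$-switch and the $X$-join give (2) and (3) for $f=\xi$, because $X=\eta\eps\xi$. The general case follows by conjugation, using (1).
\end{proof}

\begin{theorem}\label{thm:circuit}
For every reversible machine $R$ and left-infinite word $\alpha$ there is a circuit such that every field realizing it simulates $R$ with advice tape $\alpha$. The trajectories involved stay in any prescribed neighborhood of the skeleton once $N$ is large. The circuit depends on $\alpha$ only through one label, which is a continuous function of $\zeta(\alpha)$.
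\end{theorem}

\begin{proof}
Assign a wire $e_q$ to each state. Connect the source to $e_{q_0}$ through the block that translates data by $(0,\zeta(\alpha))$. This loads the advice, and $\alpha$ appears nowhere else. We take for this block the translation of $\xi$ constructed above, conjugated by a fixed linear block, so only one label depends on $\alpha$.

If $q$ is a halting state, let $e_q$ end at a splitter with unused exits. Otherwise let $e_q$ enter a tree of switches for the functions \eqref{eq:tests}, which has one branch for each value $i$ of $t_0$. If there is a rule $(q,i)\to(q',i',m)$, translate $\xi$ by $2(i'-i)/b$ on that branch.

By reversibility, the branches with target $q'$ now have different values of $t_0$. We can therefore collect them in one wire, using joins for the functions \eqref{eq:tests}. They also have the same shift $m$. If $m=1$, separate the values of $t_0$ again, apply \eqref{eq:shift} on each branch, and join the branches according to $t_{-1}$. If $m=-1$, perform the inverse operations, and if $m=0$ do nothing. The resulting wire is $e_{q'}$. States other than $q_0$ that are the target of no rule can be discarded; their disks may be placed away from the skeleton.

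Let $u$ realize this circuit. Take for $D_q$ a small flat disk transverse to $e_q$ at an interior point. Give it the affine coordinates that agree to first order with the vector carried by $e_q$. A trajectory near the skeleton crosses $D_q$ exactly when it runs along $e_q$.

A trajectory starting within $\eta\eps^2$ of $p_N(w)$ passes through the source with datum $(\xi(w),0)+O(\eps)$. It then crosses $D_{q_0}$ with datum $\omega_0=\omega(t^0)+O(\eps)$. Put $\Delta_j=\omega_j-\omega(t^j)$. While $\Delta_j$ is smaller than a fixed constant, all switches and joins act as they do on $\omega(t^j)$. By Lemma \ref{lem:blocks}, the trajectory then reaches $D_{q_{j+1}}$ in time $O(N^2)$, with
\[
\Delta_{j+1}=\diag(b^{m_j},b^{-m_j})\,\Delta_j+O(\eps),
\]
where $m_j$ is the shift of that step. Any sum of consecutive shifts is at most $2s$ in modulus. Hence $|\Delta_j|=O\big((j+1)b^{2s}\eps\big)$. This is at most $2^{-N/2}$ when $N\geq C(s+\log(k+2))$ with $C$ large, which closes the induction.
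\end{proof}

\section{Computation with advice in ideal fluid motion}\label{sec:fluid}

\subsection{Local models}
We first show that the normal form \eqref{eq:nf} is a condition on the eigenvalues alone. In this section $r$ is a large fixed integer.

\begin{lemma}\label{lem:chart}
Let $v$ be a smooth field with a zero whose eigenvalues are $\kappa(1,-\beta,\beta-1)$, where $\kappa\ne0$ and $\beta\in(\frac12,1)$ is irrational. For $r$ large and $u$ close to $v$ in $C^r$, there is a $C^5$ embedding $h_u$ of $[-2,2]^3$ in which
\[
u=(\kappa_1x,\kappa_2y,\kappa_3z)+E,\qquad |E|\le C(|z|+|xy|)^2.
\]
Here $\kappa_i=\kappa_i(u)$ are the eigenvalues of $u$ at its zero $h_u(0)$. The map $u\mapsto h_u$ is of class $C^1$ from $C^r$ to $C^5$. The image of $h_u$ can be taken arbitrarily small, and $h_u$ is unaffected by perturbations supported away from it.
\end{lemma}

\begin{proof}
Since $\beta$ is irrational, the only nonlinear resonant terms for $v$ are $x(xyz)^j\partial_x$, $y(xyz)^j\partial_y$ and $z(xyz)^j\partial_z$, with $j\geq1$. Fix a large $n$. The Poincar\'e--Dulac procedure gives a polynomial chart $\Psi_u$ in which $u$ is the sum of its diagonal linear part, terms of this form, and a remainder of order $n+1$. The coefficients of $\Psi_u$ are smooth functions of the $n$-jet of $u$ at its zero.

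We now correct $\Psi_u$ along the axes. A map $c_0(x)+yc_1(x)+zc_2(x)$ conjugates the linear field to $u$, to first order along the $x$-axis, if $\mathbf c=(c_0,c_1,c_2)$ solves
\[
x\,\mathbf c'=F_u(\mathbf c):=\kappa_1^{-1}\big(u(c_0),\ (Du(c_0)-\kappa_2)c_1,\ (Du(c_0)-\kappa_3)c_2\big).
\]
The resonant terms vanish to second order on the axis. So $\mathbf c^0(x)=(\Psi_u,\partial_y\Psi_u,\partial_z\Psi_u)(x,0,0)$ solves this equation up to $O(x^n)$. The matrix $DF_v(\mathbf c^0(0))$ does not depend on $n$. Choose an integer $k\geq2$ larger than twice its norm, and take $n>k$. With $\mathbf c=\mathbf c^0+x^k\varphi$, it suffices to solve
\[
\varphi(x)=\int_0^1s^{k-1}H_u\big(sx,\varphi(sx)\big)\,ds,\qquad H_u(x,\varphi)=\frac{F_u(\mathbf c^0+x^k\varphi)-x(\mathbf c^0)'}{x^k}.
\]
For $r$ large, $H_u$ is a $C^7$ function with $C^1$ dependence on $u$, and $H_u(0,\varphi)=DF_u(\mathbf c^0(0))\varphi$. Rescale the interval $[-x_0,x_0]$ to $[-1,1]$ and treat $x_0$ as a parameter. For $x_0=0$ and $u=v$, the right-hand side is a linear operator of norm at most $1/2$ on $C^5([-1,1])$. The implicit function theorem gives a $C^5$ solution $\varphi=(\varphi_0,\varphi_1,\varphi_2)$ for small $x_0$, with $C^1$ dependence on $u$.

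The same argument along the $y$-axis gives functions $\psi_0,\psi_1,\psi_2$ of $y$. Put
\[
h_u=\Psi_u+x^k(\varphi_0+y\varphi_1+z\varphi_2)+y^k(\psi_0+x\psi_1+z\psi_2).
\]
Each correction has zero $1$-jet on the other axis. Hence the error $E$ in this chart is of class $C^4$ and has zero $1$-jet on both axes. Taylor's formula gives $E(x,y,0)=O(x^2y^2)$ and $\partial_zE(x,y,0)=O(|xy|)$, which proves the bound. Finally, compose $h_u$ with a small dilation.
\end{proof}

Write $L=\curl-1$ in $\R^3$. A field is \emph{flat} on a set if it vanishes there with all its derivatives. Part (2) below is a formal version of the Cauchy--Kovalevskaya theorem of \cite{EP12}.

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item For every symmetric traceless matrix $A$ there is a field on $\R^3$ with $Lv=0$, $v(0)=0$ and $Dv(0)=A$.
\item Let $\theta$ be a smooth $1$-form on a smooth oriented surface $S$. There is a smooth field $v$ near $S$, with tangential part $\theta$, such that $Lv$ is flat on $S$. Its normal component on $S$ is $*d\theta$, and its infinite jet along $S$ is determined locally by $\theta$.
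\end{enumerate}
\end{lemma}

\begin{proof}
(1) Using the normalized measure on the unit sphere, put
\[
F(x)=5\int_{\Sp^2}\big(Ae-(e\cdot Ae)e\big)\sin(e\cdot x)\,de.
\]
Then $\dive F=0$ and $\Delta F=-F$, so $v=F+\curl F$ satisfies $Lv=0$. The field $F$ is odd, and the second and fourth moments of the sphere give $DF(0)=A$. Thus $\curl F$ is even and vanishes at $0$.

(2) Let $z$ be the signed distance to $S$, and write $v^\flat=\theta_z+g\,dz$. Up to a sign convention, the equation $Lv=0$ reads
\[
g=*_z\,d\theta_z,\qquad \partial_z\theta_z=dg\pm*_z\theta_z,
\]
where $d$ and $*_z$ are taken on the level surfaces of $z$. These equations determine the Taylor series in $z$ from $\theta_0=\theta$ by recursion, with no constraint on $\theta$. Borel's lemma gives $v$.
\end{proof}

Because the jet is determined locally, we can use cutoffs to make $v$ equal to a given exact solution, or to zero, near any closed part of $S$ around which the tangential parts agree.

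\subsection{Stationary Euler flows computing $P/poly$}
We use three published results.
\begin{itemize}
\item[(A)] If $Lv=0$ near a compact set with connected complement in $\R^3$, then $v$ can be approximated on that set, in $C^r$, by fields on $\R^3$ with $Lu=0$. See \cite[Theorem 3.6]{EP12} and \cite[Theorem 8.3]{EP15}.
\item[(B)] Let $Lv=0$ in $\R^3$, and fix a tolerance. For every large enough odd $\lambda$ there is a field with $\curl u=\lambda u$ on $\T^3$, and one on $\Sp^3$, whose expression in normal coordinates makes $u(\cdot/\lambda)$ that close to $v$ in $C^r(B)$. See \cite[Theorem 2.1]{EPT}.
\item[(C)] There is a field $v_*$ on $\R^3$ with $Lv_*=0$ and an arbitrarily small, unknotted, invariant solid torus. The torus persists under $C^r$-small perturbations that preserve a volume form close to the Euclidean one. See \cite{EP15}, and \cite[Theorem 2.2]{EPT} with the discussion following it.
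\end{itemize}

\begin{theorem}\label{thm:real}
Every circuit is realized in $B$ by a Beltrami field of Euclidean space. It is also realized by a Beltrami field of eigenvalue $\lambda$ on $\T^3$, and by one on $\Sp^3$, for every odd $\lambda\geq\lambda_0$. The same $\lambda_0$ works for all circuits obtained by a small change of the labels. On $\Sp^3$ the skeleton can be taken in the interior of an invariant toroidal domain.
\end{theorem}

\begin{proof}
\emph{Step 1: a formal solution.} Place the nodes at distinct nonzero points of the ball $\frac12B$. Near each of them, define $v$ by Lemma \ref{lem:formal}(1) with the required linear part. Lemma \ref{lem:chart} gives charts, whose images we take to be small disjoint cubes. Near the origin put $v=(0,\sin x_1,\cos x_1)$, which satisfies $Lv=0$.

For each wire, follow the trajectories through the centers of its two ports until they are slightly outside the cubes, or slightly past the origin for the source. Connect them by a smooth arc in $\frac12B$ that avoids the cubes and the other arcs. Let $K$ be the union of the tripods and these curves.

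Choose a thin ribbon containing each arc. Take Fermi coordinates $(s,y)$ on it, in which the arc is $\{y=0\}$ and $s$ is arc length. By Lemma \ref{lem:formal}(2), the field with tangential part $f\,ds+g\,dy$ runs along the arc if
\[
f>0,\qquad g=\partial_yf=0\qquad\text{on }\{y=0\}.
\]
These conditions are preserved by partitions of unity in $s$. We can therefore interpolate between the data given at the two ends and the form $ds$. We obtain a smooth field $v$, which we extend arbitrarily to $\R^3$. It has all the required connections, and $Lv$ is flat on $K$.

\emph{Step 2: the conditions.} Let $u$ be close to $v$, and $\mu$ a function close to $1$, both in $C^r(\overline B)$. Define the ports of $u$ using the charts $h_u$ and the constants
\[
c=\frac{\kappa_1(u)\,\mu(h_u(0))\det Dh_u(0)}{\mu(0)\,u_3(0)}.
\]
Let $\Phi(u,\mu)$ be the following list.
\begin{itemize}
\item[-] For each node, the number $\kappa_2/\kappa_1+\beta$.
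\item[-] For each wire, the point of its entrance that is hit by the trajectory from the center of its exit.
\item[-] For each wire, the matrix $W/\sqrt{\det W}\in\SL$, where $W$ is the derivative of the transition map at that center.
\end{itemize}
This is a $C^1$ map with values in a finite-dimensional manifold. Let $\Phi_*$ be the value at which the numbers and the points vanish and the matrices are the labels.

Suppose that the first two groups of entries vanish and that $u$ preserves $\mu\,\mathrm{vol}$ near its skeleton. Then $\kappa_1+\kappa_2+\kappa_3=0$, so \eqref{eq:nf} holds. Since $E$ has zero $1$-jet on the tripod, the density of this volume form in the chart is constant on the tripod. By the choice of $c$, the flux form $\iota_u(\mu\,\mathrm{vol})/(\mu(0)u_3(0))$ then equals $dX\wedge dY$ at the center of every port. Transition maps preserve the flux form, so $\det W=1$. This argument also applies to $(v,1)$, since $\dive v=-\dive Lv$ is flat on $K$, and it shows that $\Phi$ is well defined near $(v,1)$. In particular, \emph{if $\Phi(u,\mu)=\Phi_*$ and $u$ preserves $\mu\,\mathrm{vol}$ near its skeleton, then $u$ realizes the circuit.}

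\emph{Step 3: controls.} We use three kinds of perturbations $v'$, all with $Lv'$ flat on $K$ and vanishing near the origin. In the first two, $g$ and $k$ are functions of $s$ supported in the interior of one arc, and $v'$ is supported away from the cubes and the other arcs.

(i) Take the tangential part $g\,y\,dy+\frac12k\,y^2ds$. Then $v'=0$ on the arc. There $Dv'$ kills the tangent direction, and it is symmetric and traceless because $Lv'$ is flat. The two normal components of $\partial_yv'$ are $g$ and $\pm(g'-k)$. So $Dv'$ is an arbitrary symmetric traceless endomorphism of the normal plane, depending on $s$.

In an orthonormal normal frame the linearized flow is $\nu'=A(s)\nu$, and we have just seen that the symmetric traceless part of $A$ is at our disposal. Make it zero on an interval. The fundamental matrix $\mathcal O(s)$ is then conformal on that interval. If $S$ is symmetric and traceless and $\phi$ is a bump of integral one, adding $\phi\,\mathcal OS\mathcal O^{-1}$ to $A$ inserts the factor $e^S$ at a fixed place of the transition matrix. Bumps with disjoint supports insert any product of such factors.

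These exponentials generate $\SL$, because the symmetric traceless matrices generate its Lie algebra. We can thus modify $v$ so that $\Phi(v,1)=\Phi_*$. We also include in the product four consecutive factors $e^{S_1}e^{S_0}e^{S_2}e^{-S_0}$, with $S_1=S_2=0$ and $S_0\neq0$. The plane of symmetric traceless matrices and its conjugate by $e^{S_0}$ span the Lie algebra. Varying $S_1$ and $S_2$ therefore moves the matrix of this wire in every direction, and changes no other entry of $\Phi$.

(ii) Take the tangential part $g\,dy+k\,y\,ds$. On the arc, $v'$ is the normal vector with components $g$ and $\pm(g'-k)$, which is arbitrary. These perturbations move the endpoint of the wire in both directions. They do not affect the nodes or the other wires.

(iii) Near one cube, let $v'$ be the field of Lemma \ref{lem:formal}(1) whose linear part is $\diag(0,1,-1)$ in the eigenbasis. Cut it off along the adjacent arcs by Lemma \ref{lem:formal}(2). This changes $\kappa_2/\kappa_1$ at that node and at no other.

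On these perturbations the differential of $\Phi(\cdot,1)$ at $v$ is block triangular, with surjective diagonal blocks. We can therefore choose fields $v_1,\dots,v_n$, with $Lv_i$ flat on $K$, on whose span it is an isomorphism. Put $v_0=v$.

\emph{Step 4: an exact solution near the skeleton.} Let $\chi_\delta$ equal $1$ on the $\delta$-neighborhood $K_\delta$ of $K$ and be supported in $K_{3\delta}$, with derivatives of order $j$ bounded by $C_j\delta^{-j}$. By flatness, $g_i=\chi_\delta Lv_i$ is $O(\delta^2)$ in $C^{r+2}$. Set
\[
F_i=g_i*\frac{\cos|x|}{4\pi|x|},\qquad v_i^\delta=v_i-(\curl+1+\nabla\dive)F_i.
\]
We have $L(\curl+1+\nabla\dive)=-\Delta-1$ and $(-\Delta-1)F_i=g_i$. Hence $Lv_i^\delta=0$ on $K_\delta$, and $v_i^\delta-v_i=O(\delta^2)$ in $C^r(\overline B)$.

By the inverse function theorem there are numbers $s_i=O(\delta^2)$ such that $w_0=v_0^\delta+\sum_{i\ge1}s_iv_i^\delta$ satisfies $\Phi(w_0,1)=\Phi_*$. The differential of $\Phi(\cdot,1)$ at $w_0$ is still an isomorphism on the span of the fields $w_i=v_i^\delta$, $i\geq1$. The charts and the wires depend in a $C^1$ way on the field, so the skeleton $K'$ of $w_0$ is within $O(\delta^2)$ of $K$. Fix $\delta$ so small that $K'$ is in the interior of $K_\delta$. Then $Lw_i=0$ near $K'$ for $0\le i\le n$.

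\emph{Step 5: global solutions.} The finite graph $K'$ has a compact neighborhood $\mathcal N\subset\frac12B$, with connected complement, near which all the $Lw_i$ vanish. After a translation, the solid torus of (C) lies inside a closed ball $\mathcal N_*\subset B$ disjoint from $\frac12B$. Apply (A) on $\mathcal N\cup\mathcal N_*$. We obtain Beltrami fields $\tilde w_i$ on $\R^3$ that are as close as we wish to $w_i$ on $\mathcal N$. On $\mathcal N_*$ we make $\tilde w_0$ close to $v_*$, and the other $\tilde w_i$ close to zero.

For $\T^3$ and $\Sp^3$, use (B) to replace the $\tilde w_i$ by rescaled eigenfields with a common large odd eigenvalue $\lambda$. Let $\mu$ be the density of the Riemannian volume in the rescaled coordinates, normalized by $\mu(0)=1$. It equals $1$ in the flat cases, and it tends to $1$ in $C^r$ as $\lambda\to\infty$ on the sphere.

Fix a cutoff $\chi$ supported in $\mathcal N$ and equal to $1$ near $K'$. The fields $\hat w_i=\chi\tilde w_i+(1-\chi)w_i$ are arbitrarily close to $w_i$ in $C^r(\overline B)$. By the inverse function theorem, the values of $\Phi(\hat w_0+\sum s_i\hat w_i,\mu)$ for small $s_i$ cover a neighborhood of $\Phi_*$. This neighborhood can be taken the same for all sufficiently good approximations, hence for all odd $\lambda\geq\lambda_0$.

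For these $s_i$ the skeleton lies in the interior of $\{\chi=1\}$. There the field coincides with the Beltrami field $u=\tilde w_0+\sum s_i\tilde w_i$, which preserves $\mu\,\mathrm{vol}$. By Step 2, a suitable choice of the $s_i$ makes $u$ realize the given circuit, or any circuit with nearby labels.

Finally, $u$ is close to $v_*$ on $\mathcal N_*$, so by (C) it has an unknotted invariant solid torus there. In $\Sp^3$ the closure of the complement of that solid torus is an invariant toroidal domain, and it contains the skeleton.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:rev} gives a reversible machine and an advice tape. Theorem \ref{thm:circuit} gives a circuit that simulates them, and Theorem \ref{thm:real} realizes the circuit by a Beltrami field.
\end{proof}

\subsection{Variations of the model}\leavevmode

\medskip
\noindent\textbf{Arbitrary machines and bounded space.} Theorems \ref{thm:circuit} and \ref{thm:real} put no restriction on the running time. By Lemma \ref{lem:rev}(1), every machine has a Beltrami field on each of the three spaces that displays any $k$ initial steps in time polynomial in $k$. If a reversible machine halts using space $s\ge1$, it takes $2^{O(s)}$ steps, so $N=O(s)$ suffices. One field thus handles all tape sizes, with a tolerance $2^{-O(s)}$ in the initial point. This order is optimal in general, since $2^s$ inputs with different outputs need disjoint balls in a bounded region.

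\medskip
\noindent\textbf{Orbit length.} The speed of our fields is bounded in the region where they compute. The simulation is therefore also polynomial when time is measured by the length of the trajectory, as proposed in \cite{BGP}.

\medskip
\noindent\textbf{Viscous fluids.} As in \cite{CMP}, the field $Ae^{-\nu\lambda^2t}u$ solves the unforced Navier--Stokes equations on the flat torus with viscosity $\nu$. Its particles follow the trajectories of $u$ up to time $A/(\nu\lambda^2)$. An amplitude $A=O(\nu kN^2)$ is thus enough for $k\geq1$ steps.

\medskip
\noindent\textbf{What is not proved.} The errors in our circuits accumulate, so each initial point is only guaranteed to follow a finite run. We do not obtain a trajectory with a rational initial point that follows an infinite computation on $\T^3$. Nor do we obtain real-time simulation, or an invariant toroidal domain around the circuit in Euclidean space.

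\section{Upper bounds and $P/poly$}\label{sec:upper}

We regard $M=\T^3$ or $\Sp^3$ as a submanifold of $\R^6$ or $\R^4$ in the usual way, and identify a language with its indicator function. As stressed in \cite{CR}, the encoding must be restricted so that it cannot do the computation itself.

\begin{defi}\label{def:decide}
A vector field on $M$ \emph{decides $\mathcal L$ in polynomial time} if there are a map $e:\{0,1\}^*\to M$, compact sets $A_0,A_1\subset M$, a number $\delta>0$ and a polynomial $P$ with the following properties. The point $e(w)$ is computable with error $2^{-j}$ in time polynomial in $|w|+j$. Its trajectory reaches $A_{\mathcal L(w)}$ within time $P(|w|)$, and until then it stays at distance at least $\delta$ from $A_{1-\mathcal L(w)}$.
\end{defi}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
$(1)\Rightarrow(2)$. Consider the machine that skips the initial blanks of its advice track, finds there the description of a Boolean circuit for inputs of length $|w|$, evaluates it on $w$, and halts in an accepting or a rejecting state. With suitable advice tapes, this single machine decides every language of $P/poly$ in polynomial time. Make it reversible by Lemma \ref{lem:rev}(1), and take the circuit of Theorem \ref{thm:circuit} with $\zeta(\alpha)=0$.

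Theorem \ref{thm:real} gives a number $\lambda_0$ that works for all small values of $\zeta(\alpha)$. Any advice tape gives such a value once we insert a fixed number of initial blanks. Let $e(w)=\exp(p_N(w)/\lambda)$, where $N$ is a large enough polynomial in $|w|$. Let $A_0$ and $A_1$ be the closed disks of the two halting states. The trajectory stays close to the tripods and to the wires that it uses, so it keeps a fixed distance from the wrong disk.

$(2)\Rightarrow(3)$. Beltrami fields on $\T^3$ and $\Sp^3$ are real-analytic.

$(3)\Rightarrow(1)$. We truncate the real parameters, in the spirit of \cite{Sig2,BC}. Extend the field analytically to a neighborhood of $M$. Choose $\tau>0$ so that points of $M$ move by less than $\delta/10$ in time $\tau$, and let $F$ be the time-$\tau$ map. By compactness, there are finitely many complex polydisks with rational centers and radii on which $F$ is holomorphic and bounded, and such that the concentric polydisks of a quarter of the radius cover $M$.

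On each concentric polydisk of half the radius, Cauchy's estimates show that $F$ is approximated within $2^{-j}$ by its Taylor polynomial of degree $O(j)$, with coefficients rounded to $O(j)$ bits. These data have size polynomial in $j$. Since $F$ is Lipschitz, a value $j=O(P(n)+1)$ is enough to compute the first $P(n)/\tau$ iterates of $e(w)$ within $\delta/10$, for all $w$ of length $n$.

Take as advice these polynomials, together with finite rational sets within Hausdorff distance $\delta/10$ of $A_0$ and of $A_1$. Output $i$ as soon as a computed point is within $\delta/2$ of the finite set that approximates $A_i$. This happens for $i=\mathcal L(w)$ no later than the last iterate before the trajectory reaches $A_{\mathcal L(w)}$. Up to that iterate it cannot happen for the other value of $i$. Hence $\mathcal L\in P/poly$.
\end{proof}

Analyticity cannot be weakened to smoothness, even among Euler flows.

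\begin{prop}\label{prop:smooth}
Every language is decided in polynomial time by a smooth stationary Euler flow on $\Sp^3$, for some smooth Riemannian metric.
\end{prop}

\begin{proof}
For a word $w=w_1\dots w_n$, let $y_w=1+\sum_i2w_i3^{-i}+\frac12\,3^{-n}$. The open intervals of length $3^{-n-1}$ centered at these points are the gaps of the ternary Cantor set in $[1,2]$, so they are disjoint. Take a bump $\phi$ supported in $(-\frac12,\frac12)$ with $\phi(0)=1$, and put
\[
f(y)=\sum_w(2\mathcal L(w)-1)\,2^{-(|w|+1)^2}\,\phi\big(3^{|w|+1}(y-y_w)\big).
\]
The series converges with all its derivatives, and $f=0$ for $y\le1$. The map $H(x,y)=(2x+2f(y),y/2)$ is Hamiltonian. Cutting off the Hamiltonian, we get a compactly supported area-preserving diffeomorphism of a large disk that equals $H$ on $[-2,2]^2$. For $1\le j\le(n+1)^2$,
\[
H^j(0,y_w)=\big((2\mathcal L(w)-1)\,2^{j-(n+1)^2},\ 2^{-j}y_w\big).
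\]

By \cite[Theorem 3.1]{CMPP} and \cite{EG}, every compactly supported area-preserving diffeomorphism of a disk is the first-return map, on an embedded transverse disk, of a stationary Euler flow for some smooth metric on $\Sp^3$. After applying a diffeomorphism to the flow and the metric, we may assume that the disk is a standard one in stereographic coordinates.

Take $e(w)=(0,y_w)$, $A_1=\{1\}\times[0,1]$ and $A_0=\{-1\}\times[0,1]$ in this disk. The trajectory reaches $A_{\mathcal L(w)}$ after $(n+1)^2$ returns, and the return time is bounded. Until then it crosses the disk only in the closed half-plane that contains $A_{\mathcal L(w)}$. By transversality it stays at a fixed distance from the other set.
\end{proof}

\end{document}
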